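\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Self-decomposability of subordinated stable processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2001, Sato proved that a real Brownian motion with drift, evaluated at an independent self-decomposable time, has a self-decomposable law. Strictly stable processes share this property, but Kozubowski showed in 2005 that some stable processes do not. We determine all stable processes in $\R^d$ that have it. Besides the strictly stable ones there are exactly two families, both carried by a line: spectrally negative processes of index $1<\alpha\le2$ with positive drift, and stable subordinators with positive drift. Every other stable process fails already at an exponential time, so we also obtain all self-decomposable geometric stable laws. For Brownian motion in $\R^d$, we find all infinitely divisible times that give a self-decomposable law for every drift. We apply this to multivariate generalized hyperbolic distributions.
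\end{abstract}

\maketitle

\section{Introduction}

A law on $\R^d$ with characteristic function $\phi$ is self-decomposable when, for each $0<r<1$, there is a characteristic function $\phi_r$ such that
$$\phi(z)=\phi(rz)\phi_r(z),\qquad z\in\R^d.$$
Such laws are infinitely divisible; \cite{Sat99} is our standard reference. Many examples, among them the Student, Linnik, variance gamma and hyperbolic laws on the line, have the form $X_T$, where $X=(X_t:t\ge0)$ is a stable L\'evy process and $T\ge0$ is a random time. Throughout, random times are independent of the process. We say that $X$ \emph{preserves self-decomposability} if $X_T$ is self-decomposable for every self-decomposable $T\ge0$.

Every strictly stable process in $\R^d$ preserves self-decomposability \cite{BPS01}. For real Brownian motion with drift, Halgreen \cite{Hal79} treated the times that are generalized gamma convolutions, and Sato \cite{Sat01} treated all self-decomposable times. One might expect both results to be cases of a theorem on all stable processes. Kozubowski \cite{Koz05} showed by an example that they are not; see also \cite{Ram97,Sat09}. This leaves the following question.
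\vspace{2mm}
\begin{center}
\textbf{Problem:} \textit{Which stable processes preserve self-decomposability?}
\end{center}
\vspace{2mm}
We answer it for every index and in every dimension.

\begin{theorem}\label{thm main}
Let $X$ be a non-deterministic $\alpha$-stable L\'evy process in $\R^d$, where $0<\alpha\le2$. The following are equivalent.
\begin{itemize}
\item[(i)] $X$ preserves self-decomposability.
\item[(ii)] $X_G$ is self-decomposable for some gamma distributed time $G$.
\item[(iii)] Either $X$ is strictly stable, or $X_t=(S_t+bt)e$, where $e$ is a unit vector, $b>0$, and $S$ is a real strictly $\alpha$-stable process of one of two types:
\begin{itemize}
\item[(a)] $1<\alpha\le2$ and $S$ has no positive jumps;
\item[(b)] $0<\alpha<1$ and $S$ has no negative jumps.
\end{itemize}
\end{itemize}
\end{theorem}

The strictly stable case and the case $\alpha=2$ are essentially known \cite{BPS01,Sat01,SS79,Tak89}, and we include their short proofs. Our contribution is the classification for $\alpha<2$. To our knowledge, (a) and (b) give the first stable processes with jumps that preserve self-decomposability without being strictly stable.

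We write $\E[e^{i\langle z,X_t\rangle}]=e^{-t\psi(z)}$. On the line,
\begin{equation}\label{eq psi}
\psi(z)=\begin{cases}
\sigma|z|^\alpha\left(1-i\beta\tan\frac{\pi\alpha}{2}\,\sgn z\right)-ibz,&\alpha\ne1,\\[1mm]
\sigma|z|\left(1+i\beta\frac2\pi\,(\sgn z)\log|z|\right)-ibz,&\alpha=1,
\end{cases}
\end{equation}
with $\sigma>0$, $\beta\in[-1,1]$ and $b\in\R$. The geometric stable laws are those with characteristic function $1/(1+\psi)$, that is, the laws of stable processes at an exponential time. Theorem \ref{thm main} therefore lists the self-decomposable geometric stable laws on $\R^d$. For $d=1$ it reads as follows.

\begin{corollary}\label{cor geometric}
With $\psi$ as in \eqref{eq psi}, the law with characteristic function $1/(1+\psi)$ is self-decomposable exactly in the following cases:
\begin{itemize}
\item $0<\alpha<1$, and $b=0$ or $\beta=\sgn b$;
\item $\alpha=1$ and $\beta=0$;
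\item $1<\alpha<2$, and $b=0$ or $\beta=-\sgn b$;
\item $\alpha=2$.
\end{itemize}
\end{corollary}

The most widely used process missing from (iii) is Brownian motion with drift in dimension $d\ge2$. Let $W$ be a standard Brownian motion in $\R^d$ and let $v\in\R^d$. Multivariate normal variance-mean mixtures that are not self-decomposable go back to Shanbhag and Sreehari \cite{SS79}. When $T$ is a generalized gamma convolution whose Thorin measure satisfies suitable integrability conditions, $W_T+vT$ is not self-decomposable for any $v\ne0$. This is due to Takano \cite{Tak89}, Grigelionis \cite{Gri07}, and Buchmann, Lu and Madan \cite{BLM20}. The last paper also gives a self-decomposable example with nonzero drift. Our second theorem is the exact form that Sato's theorem takes in $\R^d$.

\begin{theorem}\label{thm Brownian}
Let $T\ge0$ be infinitely divisible with L\'evy measure $\rho\ne0$. Then $W_T+vT$ is self-decomposable for every $v\in\R^d$ if and only if $d\le2$ and
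$$\rho(dt)=t^{-(d+1)/2}m(t)\,dt$$
for some nonincreasing function $m$ on $(0,\infty)$.
\end{theorem}

Let $\lambda\in\R$, $\delta>0$ and $|v|<\kappa$. The generalized hyperbolic law $\mathrm{GH}_d(\lambda,\delta,\kappa,v)$ is the law of $W_T+vT$ when $T$ has a density proportional to
\begin{equation}\label{eq GIG}
t^{\lambda-1}\exp\left(-\frac{\delta^2}{2t}-\frac{(\kappa^2-|v|^2)t}{2}\right),\qquad t>0.
\end{equation}
We omit the location and the structure matrix, since invertible affine maps do not affect self-decomposability. The values $\lambda=(d+1)/2$ and $\lambda=-1/2$ give the hyperbolic and the normal inverse Gaussian laws. For $d=1$ all these laws are self-decomposable \cite{Hal79}.

\begin{corollary}\label{cor GH}
Let $d\ge2$. There is a number $b_*=b_*(d,\lambda,\delta,\kappa)\in(0,\kappa]$ such that, for $|v|<\kappa$, the law $\mathrm{GH}_d(\lambda,\delta,\kappa,v)$ is self-decomposable if and only if $|v|\le b_*$. Moreover:
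\begin{itemize}
\item[(i)] If $\lambda>-(d-1)/2$, then $b_*<\kappa$.
\item[(ii)] If $d=2$, then $b_*=\kappa$ if and only if $\lambda\le-1/2$.
\item[(iii)] If $\lambda=-1/2$, then, with $K_\mu$ the Macdonald function,
$$b_*=\kappa\,\inf_{x>0}\left(\frac1x+\frac{K_{(d-1)/2}(x)}{K_{(d+1)/2}(x)}\right).$$
\end{itemize}
\end{corollary}

The necessity part of Theorem \ref{thm main} comes from a test on the characteristic exponent $\Psi$ of a self-decomposable law. The function $z\Psi'(z)$ is the exponent of the background driving L\'evy process \cite{JV83,Wol82}. For symmetric laws, Wang and Yin \cite[Theorem 1.3]{WY26} showed that if $z\Psi'(z)$ has a finite limit $L>0$ at infinity, then $1-z\Psi'(z)/L$ is a characteristic function. They ruled out self-decomposability through the sign of its integral. We need a version without symmetry, in which the obstruction is the phase at infinity.

\begin{proposition}\label{prop criterion}
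Let $e^{-\Psi}$ be the characteristic function of a self-decomposable law on $\R$, where $\Psi$ is continuous, $\Psi(0)=0$ and $\Psi\in C^1(\R\setminus\{0\})$. Suppose that $z\Psi'(z)$ tends to $0$ as $z\to0$, and to $L\in(0,\infty)$ as $z\to+\infty$. Put $J(z)=1-z\Psi'(z)/L$ and $J(0)=1$.
\begin{itemize}
\item[(i)] $J$ is a characteristic function.
\item[(ii)] Suppose that $J(z)\sim A\,\ell(z)$ as $z\to+\infty$, where $A\in\mathbb{C}\setminus\{0\}$ and $\ell$ is positive, nonincreasing and regularly varying of index $-\gamma$, with $0\le\gamma<1$. Then
$$|\arg A|\le\frac{\pi\gamma}{2}.$$
\end{itemize}
\end{proposition}

For a real geometric stable law with $\alpha\notin\{1,2\}$ and $b\ne0$, we shall find $\gamma=|\alpha-1|$. The number $A$ then lies outside the permitted sector except at one extreme value of the skewness. At that value, we prove self-decomposability directly from the L\'evy measure.

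We prove Proposition \ref{prop criterion} in Section \ref{sec criterion} and Theorem \ref{thm main} in Section \ref{sec main}. Sections \ref{sec Brownian} and \ref{sec GH} contain the proofs of Theorem \ref{thm Brownian} and Corollary \ref{cor GH}.

\section{Proof of Proposition \ref{prop criterion}}\label{sec criterion}

\textbf{Part (i).} Put $\Theta(z)=z\Psi'(z)$ and $\Theta(0)=0$. For $0<r<1$, the function $\Psi(z)-\Psi(rz)$ is the exponent of an infinitely divisible law \cite[Proposition 15.5]{Sat99}. After division by $1-r$, it converges pointwise to the continuous function $\Theta$ as $r\uparrow1$. Hence $\Theta$ is also the exponent of an infinitely divisible law. Let $\eta$ be its L\'evy measure.

Since $\Theta(-z)=\overline{\Theta(z)}$, the function $\Theta$ is bounded, so there is no Gaussian part. As in \cite{WY26}, we average the real part:
$$\int_\R\left(1-\frac{\sin Rx}{Rx}\right)\eta(dx)=\frac1R\int_0^R\re\Theta(z)\,dz\longrightarrow L,\qquad R\to\infty.$$
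Fatou's lemma shows that $\eta$ is finite, and dominated convergence then gives $\eta(\R)=L$. Thus $\Theta(z)$ differs from $\int(1-e^{izx})\eta(dx)$ by a linear function, which vanishes because $\Theta$ is bounded. So $J$ is the characteristic function of $\eta/L$.

\medskip
\textbf{Part (ii).} Let $V$ have characteristic function $J$, and let $R>0$. Fourier inversion for $x_+e^{-|x|}$ and $e^{-|x|}$, together with Fubini's theorem, gives
\begin{equation}\label{eq tests}
\begin{aligned}
\re\int_0^\infty\frac{J(Rz)}{(1\pm iz)^2}\,dz&=\pi\,\E\left[(\pm RV)_+e^{-R|V|}\right]\ge0,\\
\re\int_0^\infty\frac{J(Rz)}{1+z^2}\,dz&=\frac\pi2\,\E\left[e^{-R|V|}\right]\ge0.
\end{aligned}
\end{equation}
For each $z>0$ we have $J(Rz)/\ell(R)\to Az^{-\gamma}$ as $R\to\infty$.

Fix $\gamma'\in(\gamma,1)$. For all large $R$,
$$\frac{|J(Rz)|}{\ell(R)}\le C\max(1,z^{-\gamma'}),\qquad z>0.$$
Indeed, let $z_0$ be a large constant. When $Rz\ge z_0$, the bound follows from the monotonicity of $\ell$ and Potter's bounds \cite[Theorem 1.5.6]{BGT87}. When $Rz<z_0$, it follows from $|J|\le1$ and $1/\ell(R)\le R^{\gamma'}\le(z_0/z)^{\gamma'}$.

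We may therefore divide \eqref{eq tests} by $\ell(R)$ and pass to the limit. A rotation of the contour gives
$$\int_0^\infty\frac{z^{-\gamma}}{(1\pm iz)^2}\,dz=\Gamma(1-\gamma)\Gamma(1+\gamma)\,e^{\mp i\pi(1-\gamma)/2}.$$
We obtain $\re A\ge0$ and $\re\big(Ae^{\mp i\pi(1-\gamma)/2}\big)\ge0$. Hence $|\arg A|+\pi(1-\gamma)/2$ lies in $[0,\pi]$ and has a nonnegative cosine. It is thus at most $\pi/2$, which is the assertion. \qed

\section{Proof of Theorem \ref{thm main}}\label{sec main}

We use two standard facts. First, an infinitely divisible law with L\'evy measure $\nu$ is self-decomposable if and only if
\begin{equation}\label{eq SD}
\nu(rB)\le\nu(B)\quad\text{for all $r>1$ and all Borel sets $B\subset\R^d\setminus\{0\}$};
\end{equation}
see \cite[Theorems 15.8 and 15.10]{Sat99}. On the line, this means that $\nu(dx)=k(x)\,dx/|x|$, where $k(x)$ and $k(-x)$ are nonincreasing in $x>0$. If $\nu$ has a continuous density $n$ on an open cone, then \eqref{eq SD} on that cone means that $r\mapsto r^dn(r\theta)$ is nonincreasing for each $\theta$ in the cone.

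Second, let $T\ge0$ be infinitely divisible with drift $t_0$ and L\'evy measure $\rho$, and let $\nu_X$ be the L\'evy measure of $X$. By \cite[Theorem 30.1]{Sat99}, $X_T$ is infinitely divisible with L\'evy measure
\begin{equation}\label{eq subordination}
\nu(dx)=t_0\,\nu_X(dx)+\int_0^\infty\PP(X_t\in dx)\,\rho(dt),\qquad x\ne0.
\end{equation}

Gamma laws are self-decomposable, so (i) implies (ii).

\subsection{Proof that (ii) implies (iii) for $d=1$}\label{subsec line}

There is nothing to prove if $X$ is strictly stable or if $\alpha=2$. We exclude these cases. Let $G$ have shape $a>0$ and rate $q>0$. The exponent of $X_G$ is $\Psi=a\log(1+\psi/q)$, so
$$z\Psi'(z)=a\,\frac{z\psi'(z)}{q+\psi(z)}.$$
By \eqref{eq psi}, this tends to $0$ as $z\to0$.

If $\alpha\ne1$, then $b\ne0$, and we may assume $b>0$ by replacing $X$ with $-X$. For $z>0$ we can then write
\begin{equation}\label{eq omega}
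\psi(z)=\sigma_1e^{-i\omega}z^\alpha-ibz,\qquad\sigma_1>0,\qquad|\omega|\le\frac\pi2\min(\alpha,2-\alpha),
\end{equation}
where $\tan\omega=\beta\tan(\pi\alpha/2)$.

\medskip
\textbf{The case $1<\alpha<2$.} Here $z\psi'(z)=\alpha\psi(z)+i(\alpha-1)bz$. Thus $L=a\alpha$, and as $z\to+\infty$,
$$J(z)=\frac{q-i(1-1/\alpha)bz}{q+\psi(z)}\sim\frac{(\alpha-1)b}{\alpha\sigma_1}\,e^{-i(\pi/2-\omega)}z^{-(\alpha-1)}.$$
Proposition \ref{prop criterion} gives $\pi/2-\omega\le\pi(\alpha-1)/2$. By \eqref{eq omega}, this forces $\omega=\pi(2-\alpha)/2$, that is, $\beta=-1$. So $X$ has no positive jumps, which is (a).

\medskip
\textbf{The case $0<\alpha<1$.} Here $z\psi'(z)=\psi(z)-(1-\alpha)\sigma_1e^{-i\omega}z^\alpha$. Thus $L=a$, and
$$J(z)=\frac{q+(1-\alpha)\sigma_1e^{-i\omega}z^\alpha}{q+\psi(z)}\sim\frac{(1-\alpha)\sigma_1}{b}\,e^{i(\pi/2-\omega)}z^{-(1-\alpha)}.$$
Proposition \ref{prop criterion} gives $\pi/2-\omega\le\pi(1-\alpha)/2$. This forces $\omega=\pi\alpha/2$, that is, $\beta=1$. So $X$ has no negative jumps, which is (b).

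\medskip
\textbf{The case $\alpha=1$.} Since $X$ is not strictly stable, $c:=2\sigma\beta/\pi$ is not zero. For $z>0$ we have $\psi(z)=(\sigma-ib)z+icz\log z$ and $z\psi'(z)=\psi(z)+icz$. Thus $L=a$, and
$$J(z)=\frac{q-icz}{q+\psi(z)}\sim-\frac1{\log z}.$$
This contradicts Proposition \ref{prop criterion} with $\gamma=0$ and $A=-1$. So this case does not occur.

\subsection{Proof that (ii) implies (iii) for $d\ge2$}

Every linear image of $X_G$ is self-decomposable. If $\alpha=1$, then by Section \ref{subsec line} each process $\langle\theta,X\rangle$ is strictly $1$-stable or deterministic. Hence $\psi(r\theta)=r\psi(\theta)$ for all $r>0$ and $\theta\in\R^d$, and $X$ is strictly stable.

If $\alpha\ne1$, we can write $X_t=Y_t+vt$ with $Y$ strictly stable and $v\in\R^d$. We may assume $v\ne0$.

\medskip
\textbf{The case $\alpha\notin\{1,2\}$.} Suppose first that $1<\alpha<2$. Whenever $\langle\theta,v\rangle>0$, Section \ref{subsec line} shows that $\langle\theta,X\rangle$ has no positive jumps. (This is trivial if the projection is deterministic.) The support of $\nu_X$ is therefore contained in
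$$\bigcap_{\langle\theta,v\rangle>0}\{y:\langle\theta,y\rangle\le0\}=\{-sv:s\ge0\}.$$
If $\theta\perp v$, the process $\langle\theta,Y\rangle$ has no jumps and is strictly stable of index $\alpha\notin\{1,2\}$, so it vanishes. Hence $X$ has the form (a) with $e=v/|v|$.

For $0<\alpha<1$, the same argument places the support of $\nu_X$ in $\{sv:s\ge0\}$ and gives (b).

\medskip
\textbf{The case $\alpha=2$.} We must show that $\langle\theta,Y\rangle=0$ for all $\theta\perp v$. Suppose instead that $\langle\theta,Y_1\rangle$ has variance one for some $\theta\perp v$. Choose $\theta'$ with $\langle\theta',v\rangle=1$. After subtracting a multiple of $\theta$ from $\theta'$, we may assume that $\langle\theta',Y\rangle$ and $\langle\theta,Y\rangle$ are independent. Then some linear image of $X$ has one of the forms
$$(t,\,W^2_t)\qquad\text{or}\qquad(W^1_t+bt,\,W^2_t),\quad b>0,$$
where $W^1,W^2$ are independent standard Brownian motions.

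By \eqref{eq subordination} with $\rho(dt)=ae^{-qt}dt/t$, the value of this image at time $G$ has a continuous L\'evy density $n$ on the half-plane $x_1>0$. For the first form,
$$r^2n(r,0)=\frac{a}{\sqrt{2\pi}}\,r^{1/2}e^{-qr}.$$
For the second form, put $p=(2q+b^2)/4$. The substitution $u=r^2/(2t)$ gives
$$r^2n(r,0)=\frac a\pi\,e^{br}\int_0^\infty e^{-u-pr^2/u}\,du=\frac a\pi\left(1+br+O(r^{3/2})\right),\qquad r\downarrow0,$$
where we used $0\le1-e^{-y}\le y^{3/4}$. Neither function is nonincreasing. This contradicts \eqref{eq SD}.

\subsection{Proof that (iii) implies (i)}

Let $T\ge0$ be self-decomposable. Its L\'evy measure is $k(t)\,dt/t$ with $k$ nonincreasing and vanishing at infinity. So $k(t)=\chi((t,\infty))$ almost everywhere, for some measure $\chi$ on $(0,\infty)$. By \eqref{eq subordination}, the L\'evy measure of $X_T$ is
$$t_0\,\nu_X+\int_0^\infty\nu_s\,\chi(ds),\qquad\text{where}\quad\nu_s(dx):=\int_0^s\PP(X_t\in dx)\,\frac{dt}t.$$
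Condition \eqref{eq SD} holds for $\nu_X$ and is preserved by mixtures. It is enough to verify it for each $\nu_s$.

If $X$ is strictly stable, scaling gives $\nu_s(rB)=\nu_{sr^{-\alpha}}(B)\le\nu_s(B)$ for $r>1$. In the other two cases we may take $d=1$ and $X_t=S_t+bt$.

\medskip
\textbf{Type (b).} The variable $X_t$ has the law of $bt+t^{1/\alpha}S_1$, and $S_1>0$ almost surely. Hence $\nu_s$ is a mixture, over $y>0$, of the images of $\mathbf 1_{\{0<t<s\}}\,dt/t$ under the maps $t\mapsto bt+t^{1/\alpha}y$.

The function $u\mapsto\log(be^u+ye^{u/\alpha})$ is an increasing convex diffeomorphism of $\R$. Its inverse $\varphi_y$ is therefore increasing and concave. The image measure corresponding to $y$ equals
$$\mathbf 1_{\{\varphi_y(\log x)<\log s\}}\;\varphi_y'(\log x)\,\frac{dx}x,\qquad x>0.$$
Both factors in front of $dx/x$ are nonnegative and nonincreasing in $x$. Thus each image measure satisfies \eqref{eq SD}, and so does $\nu_s$.

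\medskip
\textbf{Type (a), positive half-line.} Let $\tau_x=\inf\{t:X_t>x\}$. Since $X$ has no positive jumps, Kendall's identity \cite[Corollary VII.3]{Ber96} states that
$$t\,\PP(\tau_x\in dt)\,dx=x\,\PP(X_t\in dx)\,dt,\qquad t,x>0.$$
Hence $\nu_s(dx)=\PP(\tau_x\le s)\,dx/x$ on $(0,\infty)$, and $\PP(\tau_x\le s)$ is nonincreasing in $x$.

\medskip
\textbf{Type (a), negative half-line.} Let $g$ be the density of $S_1$. We first check that $g$ is nondecreasing on $(-\infty,0]$. This is clear for $\alpha=2$. For $1<\alpha<2$, the exponent of $S_1$ is $\sigma_1e^{-i\omega}z^\alpha$ for $z>0$, with $\omega=\pi(2-\alpha)/2$. Since $0<2\omega/\alpha<\pi$, Fourier inversion gives
$$g'(0)=\frac1\pi\re\int_0^\infty(-iz)\exp\left(-\sigma_1e^{-i\omega}z^\alpha\right)dz=\frac{\Gamma(2/\alpha)}{\pi\alpha\,\sigma_1^{2/\alpha}}\,\sin\frac{2\omega}\alpha>0.$$
Stable densities are unimodal \cite{Yam78}, so the mode of $g$ is positive, as required.

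On $(-\infty,0)$ we have $\nu_s(dy)=k_s(|y|)\,dy/|y|$, where for $x>0$
\begin{align*}
k_s(x)&=\int_0^sxt^{-1/\alpha}\,g\left(-(x+bt)t^{-1/\alpha}\right)\frac{dt}t\\
&=\int_0^{sx^{-\alpha}}u^{-1/\alpha}\,g\left(-u^{-1/\alpha}(1+bx^{\alpha-1}u)\right)\frac{du}u.
\end{align*}
The second line comes from the substitution $t=x^\alpha u$. As $x$ increases, the interval of integration shrinks. The argument of $g$ is negative and decreases, because $b>0$ and $\alpha>1$. Hence $k_s$ is nonincreasing. So $\nu_s$ satisfies \eqref{eq SD} on both half-lines, and the theorem is proved. \qed

\section{Proof of Theorem \ref{thm Brownian}}\label{sec Brownian}

By \eqref{eq subordination}, the L\'evy measure of $W_T+vT$ has the density
$$n(x)=\int_0^\infty(2\pi t)^{-d/2}e^{-|x-vt|^2/(2t)}\rho(dt),$$
which is finite and continuous on $\R^d\setminus\{0\}$. Put $b=|v|$ and
\begin{equation}\label{eq F}
F_b(r):=r^d\int_0^\infty t^{-d/2}e^{-(r-bt)^2/(2t)}\rho(dt),\qquad r>0.
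\end{equation}
For a unit vector $\theta$,
$$r^dn(r\theta)=(2\pi)^{-d/2}e^{-r(b-\langle v,\theta\rangle)}F_b(r).$$
The number $b-\langle v,\theta\rangle$ is nonnegative, and it is zero for some $\theta$. By \eqref{eq SD},
\begin{equation}\label{eq F criterion}
W_T+vT\text{ is self-decomposable}\quad\Longleftrightarrow\quad F_{|v|}\text{ is nonincreasing}.
\end{equation}

\textbf{Necessity.} Let $f$ be continuous with compact support in $[\varepsilon,\infty)$, where $\varepsilon>0$. Put $f_d(x)=x^df(x)$, and let $N$ be a standard normal variable. Fubini's theorem gives
$$\frac{b^{1-d}}{\sqrt{2\pi}}\int_0^\infty f(x)F_b(bx)\,dx=\int_0^\infty t^{(1-d)/2}\,\E\left[f_d\left(t+\sqrt t\,N/b\right)\right]\rho(dt).$$
Let $b\ge1$. For $t\ge\varepsilon/2$ the integrand on the right is uniformly bounded. For $t<\varepsilon/2$ its modulus is at most $Ct^{(1-d)/2}e^{-\varepsilon^2/(8t)}$. It is thus dominated by a multiple of $\min(1,t)$, and the right side tends to $\int f(t)\,t^{(d+1)/2}\rho(dt)$ as $b\to\infty$.

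By \eqref{eq F criterion}, the measure $t^{(d+1)/2}\rho(dt)$ is therefore a vague limit on $(0,\infty)$ of measures with nonincreasing densities. Its distributional derivative is nonpositive, so it has a nonincreasing density $m$. Since $\rho\ne0$, the function $m$ is bounded below by a positive constant near zero. The condition $\int_0^1t\,\rho(dt)<\infty$ now requires $\int_0^1t^{(1-d)/2}dt<\infty$, that is, $d\le2$.

\medskip
\textbf{Sufficiency.} For $d=1$, the hypothesis says that $T$ is self-decomposable. The conclusion is Sato's theorem, which is contained in Theorem \ref{thm main}.

Let $d=2$. Differentiating in $r$ the classical identity
$$\int_0^\infty t^{-3/2}e^{-r^2/(2t)-b^2t/2}\,dt=\frac{\sqrt{2\pi}}r\,e^{-br},$$
we find
$$r^2\int_0^\infty t^{-5/2}e^{-(r-bt)^2/(2t)}\,dt=\sqrt{2\pi}\left(b+\frac1r\right).$$
Let $V_r$ have a density proportional to $t^{-5/2}e^{-r^2/(2t)-b^2t/2}$ on $(0,\infty)$. Then \eqref{eq F} becomes
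$$F_b(r)=\sqrt{2\pi}\left(b+\frac1r\right)\E[m(V_r)].$$
For $r'>r$, the ratio of the density of $V_{r'}$ to that of $V_r$ increases with $t$. So $V_r$ is stochastically increasing in $r$, and $\E[m(V_r)]$ is nonincreasing. Hence $F_b$ is nonincreasing for every $b\ge0$, and \eqref{eq F criterion} applies. \qed

\section{Proof of Corollary \ref{cor GH}}\label{sec GH}

The law \eqref{eq GIG} is infinitely divisible \cite{BH77}. Its L\'evy measure is $\rho(dt)=t^{-1}e^{-(\kappa^2-|v|^2)t/2}h(t)\,dt$, where
\begin{equation}\label{eq h}
h(t)=\max(\lambda,0)+\frac{\delta\sqrt2}{\pi^2}\int_0^\infty\frac{e^{-st}\,ds}{\sqrt s\,M(\delta\sqrt{2s})},\qquad M(x):=x\left(\mathrm J_{|\lambda|}^2(x)+\mathrm Y_{|\lambda|}^2(x)\right);
\end{equation}
see \cite{Hal79,EH04}. Here $\mathrm J$ and $\mathrm Y$ are the Bessel functions of the first and second kind. We need three properties of $M$, all found in \cite{Wat44} (the last one in \S13.74):
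\begin{itemize}
\item $M(x)\to2/\pi$ as $x\to\infty$;
\item $M(x)=O(x^{1-2p})$ as $x\downarrow0$, for every $p>|\lambda|$;
\item $M$ is nonincreasing if $|\lambda|\ge1/2$.
\end{itemize}

Put $H(t)=e^{-\kappa^2t/2}h(t)$. The function \eqref{eq F} is $F_{|v|}(r)=e^{|v|r}\Lambda(r)$, where
\begin{equation}\label{eq Lambda}
\Lambda(r):=r^d\int_0^\infty t^{-d/2-1}e^{-r^2/(2t)}H(t)\,dt=\int_0^\infty u^{-d/2-1}e^{-1/(2u)}H(r^2u)\,du
\end{equation}
does not depend on $v$. Define
$$w(r):=-\frac{\Lambda'(r)}{\Lambda(r)},\qquad b_*:=\min\Big(\kappa,\ \inf_{r>0}w(r)\Big).$$
By \eqref{eq F criterion}, for $|v|<\kappa$ the law is self-decomposable if and only if $|v|\le b_*$.

\medskip
\textbf{Positivity of $b_*$.} The limit of $M$ at infinity and the Abelian theorem for Laplace transforms give $h(t)\sim\delta/\sqrt{2\pi t}$ and $-th'(t)/h(t)\to1/2$ as $t\downarrow0$. Since $h'<0$, there is $c>0$ such that
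$$-\frac{tH'(t)}{H(t)}=\frac{\kappa^2t}2-\frac{th'(t)}{h(t)}\ge c(1+t),\qquad t>0.$$
Both $H(t)$ and $|tH'(t)|$ are bounded by a multiple of $t^{-1/2}$, so we may differentiate either integral in \eqref{eq Lambda}. Let $U_r$ have a density proportional to $t^{-d/2-1}e^{-r^2/(2t)}H(t)$. The second integral gives
$$w(r)\ge\frac{2c}r\left(1+\E[U_r]\right).$$
In particular $1/r\le w(r)/(2c)$ and $r/\E[U_r]\ge2c/w(r)$. The first integral and Jensen's inequality give
$$w(r)+\frac dr=r\,\E[U_r^{-1}]\ge\frac r{\E[U_r]}.$$
Combining these bounds yields $w(r)^2\ge4c^2/(2c+d)$ for all $r>0$. Hence $b_*>0$.

\medskip
\textbf{Part (i).} Choose $p$ with $\max(-\lambda,0)<p<(d-1)/2$. Then $h(t)\ge c_1t^{-p}$ for $t\ge1$, with some $c_1>0$. This is clear if $\lambda>0$. If $\lambda\le0$, it holds because the integrand in \eqref{eq h} is at least a positive multiple of $s^{p-1}e^{-st}$ for $0<s<1$.

Restrict the first integral in \eqref{eq Lambda} to $r\le\kappa t\le r+\sqrt r$. For $r\ge1$ this gives
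$$e^{\kappa r}\Lambda(r)\ge c_2\,r^{(d-1)/2}h(2r/\kappa)$$
with $c_2>0$. The right side tends to infinity with $r$. Hence $w(r)<\kappa$ for some $r$, and $b_*<\kappa$.

\medskip
\textbf{Part (ii).} In view of (i), only the case $\lambda\le-1/2$ remains. There \eqref{eq h} gives
$$\sqrt t\,h(t)=\frac{\delta\sqrt2}{\pi^2}\int_0^\infty\frac{e^{-u}\,du}{\sqrt u\,M(\delta\sqrt{2u/t})},$$
which is nonincreasing in $t$ because $M$ is nonincreasing. So $t^{3/2}\rho(dt)$ has a nonincreasing density for every $|v|<\kappa$. Theorem \ref{thm Brownian} then gives $b_*=\kappa$.

\medskip
\textbf{Part (iii).} For $\lambda=-1/2$ we have $M\equiv2/\pi$ and $h(t)=\delta/\sqrt{2\pi t}$. So $\Lambda(r)$ is a constant multiple of $r^{(d-1)/2}K_{(d+1)/2}(\kappa r)$. From $(x^\mu K_\mu(x))'=-x^\mu K_{\mu-1}(x)$ we obtain
$$w(r)=\frac1r+\kappa\,\frac{K_{(d-1)/2}(\kappa r)}{K_{(d+1)/2}(\kappa r)}.$$
This tends to $\kappa$ as $r\to\infty$, so $b_*=\inf_{r>0}w(r)$, which is the stated formula. \qed

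\end{document}
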